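\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Serial Dictatorship with Resource Augmentation:\\ A Short Proof of the Exact Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{facility assignment} problem, $n$ agents in a metric space must be sent to capacitated facilities at small total distance. Serial Dictatorship lets the agents choose in turn, each taking the nearest facility that has room. Caragiannis, Filos-Ratsikas, Frederiksen, Hansen, and Tan compared this mechanism, run with capacities multiplied by $g$, to the optimum for the original capacities. They showed that the ratio is at most $2^n-1$ for $g=1$, at most $\log_2(n+1)$ for $g=2$, and at most $g/(g-2)$ for $g\geq 3$.

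We give a short, self-contained proof of all three bounds. Every waiting agent holds tickets for $g$ free seats, and an agent who takes a ticketed seat gives up one of her own in exchange. One potential function then handles every $g$. The proof needs no reduction to tree instances, no decomposition into response trees, and no linear program.
\end{abstract}

\section{Introduction}

We consider the \emph{facility assignment problem}. Agents and facilities occupy points of a metric space, each facility can serve a limited number of agents, and the \emph{social cost} of an assignment is the total distance from the agents to their facilities. When locations are private, a natural mechanism is \emph{Serial Dictatorship} (SD), in which the agents take turns choosing the nearest facility that is not yet full. It is truthful, because an agent's report has no effect on the options left to her. However, its cost can exceed the optimum by a factor exponential in the number of agents.

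Caragiannis et al.~\cite{CFFHT} determined how much of this loss can be avoided by \emph{resource augmentation}: the mechanism runs with all capacities multiplied by an integer $g$, while the optimum keeps the original ones. Their main theorem says that the ratio falls from $2^n-1$ to $\log(n+1)$ when $g=2$, and to $g/(g-2)$ when $g\geq3$. (Logarithms are in base $2$.)

The earlier analyses with augmentation start from the graph formed by the optimal assignment and the final assignment of SD. They bound an agent's cost by following a path in this graph to a facility with room. The graph may contain cycles, and a facility that has room for one agent may be full for a later one. So the graph must first be transformed or cut into suitable trees. Our approach is to update the optimal assignment while the mechanism runs, so that it always points to free seats. Neither difficulty then arises.

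\subsection{Our results}

We prove the main theorem of~\cite{CFFHT} in full, for every metric, all capacities, every ordering of the agents and every way of breaking ties. The proof uses only the triangle inequality and, for $g=2$, the inequality $2\sqrt{xy}\leq x+y$.

For $g\geq 3$ the argument fits in a paragraph. Give each agent tickets for $g$ of the seats at her optimal facility, and let the length of a ticket be the distance from its holder to its seat. The total length is initially $g$ times the optimal cost. Suppose that an agent's shortest ticket has length $\ell$ when her turn comes. She pays at most $\ell$, and discarding her tickets removes at least $g\ell$ from the total. If she takes a seat ticketed to someone else, that ticket is moved to the seat of her shortest ticket, which adds at most $2\ell$. Thus the total falls by at least $g-2$ times her cost, and the bound $g/(g-2)$ follows.

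The cases $g=1$ and $g=2$ are the same computation with weights on the tickets. As a by-product, we obtain a bound for $g\geq 3$ that depends on $n$ and is exact for infinitely many $n$ (Theorem~\ref{thm:sharp}). We have not seen this refinement elsewhere.

\subsection{Related Work}

SD is the greedy algorithm for \emph{online transportation}. Its ratio of $2^n-1$ without augmentation is due to Kalyanasundaram and Pruhs~\cite{KP93}. The same authors~\cite{KP00} proved a logarithmic bound for doubled capacities, up to a constant factor, by decomposing the graph described above into \emph{response trees}.

The proof of Caragiannis et al.~\cite{CFFHT} first transforms the instance into one whose graph is a directed $g$-tree. It then writes a linear program with a constraint for each path from a leaf, and constructs a dual solution for each of the three cases.\footnote{Our descriptions and numbering follow the arXiv version of~\cite{CFFHT}.} This is the only earlier proof of the exact bound for $g=2$ that we know. For $g\geq3$, the simplest earlier proof we know is by Arndt, Ascher, and Pruhs~\cite{AAP}. It avoids linear programming, but it takes the response tree decomposition from~\cite{KP00} and then unrolls a recursively defined weighted cost on each tree.

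Several of our ingredients come from this work. With one ticket per agent, our exchange is the step used in~\cite[Theorem~2]{CFFHT} to analyze Random Serial Dictatorship without augmentation, so we claim little novelty for $g=1$. The factor $2/g$, obtained by bounding a minimum by an average, also drives the recursion of~\cite{AAP}. Logarithms of subtree sizes, combined with the inequality of arithmetic and geometric means, appear in~\cite[Lemma~5]{CFFHT}, and are familiar from the analysis of splay trees~\cite{ST85}. Our weights play the role of the dual solutions of~\cite{CFFHT}. Our contribution is to run the exchange with $g$ tickets per agent, which removes the structural part of the earlier proofs and reduces the rest to one inequality per agent.

Later work has studied other ordinal mechanisms for this problem~\cite{ACR,CHHHR} and has nearly determined the ratio of Random Serial Dictatorship~\cite{CHHHR}. We consider only the deterministic mechanism.

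\section{Preliminaries}

An \emph{instance} $I$ has agents $1,\ldots,n$ at points $A_1,\ldots,A_n$ and facilities $1,\ldots,m$ at points $F_1,\ldots,F_m$ of a metric space with distance $d$. Points may coincide. Facility $j$ has a positive integer capacity $c_j$, and $\sum_j c_j\geq n$. An \emph{assignment} $S$ sends each agent $i$ to a facility $S_i$, with at most $c_j$ agents sent to facility $j$. Its social cost is $\sum_i d(A_i,F_{S_i})$, and $SC_{OPT}(I)$ is the least social cost of an assignment.

For an integer $g\geq1$, the instance $I_g$ is obtained by replacing each $c_j$ with $gc_j$. We view facility $j$ of $I_g$ as $gc_j$ \emph{seats} located at $F_j$, and we number the agents in the order used by SD. At step $t$, agent $t$ occupies a free seat nearest to $A_t$, with ties broken arbitrarily. We write $SC_{SD}(I_g)$ for the resulting social cost. The \emph{approximation ratio with augmentation $g$}, denoted $ratio_g(SD)$, is the least $\rho$ such that $SC_{SD}(I_g)\leq\rho\cdot SC_{OPT}(I)$ for all instances $I$ with $n$ agents.

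\section{Approximation Guarantees for Serial Dictatorship}\label{sec:upper}

This section proves the following theorem.

\begin{theorem}[Caragiannis et al.~\cite{CFFHT}]\label{thm:main}
For instances with $n$ agents,
\begin{enumerate}
\item $ratio_1(SD)\leq 2^n-1$,
\item $ratio_2(SD)\leq \log(n+1)$,
\item $ratio_g(SD)\leq \frac{g}{g-2}$ for every $g\geq3$.
\end{enumerate}
\end{theorem}

We first describe the tickets, which exist only in the analysis. We then show that suitable weights on the tickets bound the cost of SD, and finally we give weights for each of the three cases.

Fix an instance $I$, an optimal assignment $O$ for $I$, and a run of SD on $I_g$. Give each agent $i$ exactly $g$ \emph{tickets}, each naming a seat of facility $O_i$, with no seat named twice. This is possible because $O$ sends at most $c_j$ agents to facility $j$. A ticket never changes hands, but the seat it names may change. Its \emph{length} is the distance from its holder to that seat, and it is \emph{live} until its holder has been seated. We maintain the invariant
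\begin{equation}\label{eq:inv}
\text{the live tickets name distinct free seats.}
\end{equation}

Consider step $t$. Let $\ell_t$ be the length of a shortest ticket of agent $t$ at the start of the step, let $x$ be the seat it names, and let $y$ be the seat she takes. Since $x$ is free, her cost satisfies
\begin{equation}\label{eq:cost}
d(A_t,y)\leq d(A_t,x)=\ell_t.
\end{equation}
Her tickets now expire. If $y$ is named by a ticket $p$ of a later agent, we say that $t$ \emph{bumps} $p$, and we rewrite $p$ to name $x$. In that case the invariant before the step shows that $p$ is unique, that $x\neq y$, and that no other later agent's ticket names $x$. So \eqref{eq:inv} holds after the step, whether or not a ticket was bumped. By the triangle inequality and~\eqref{eq:cost}, the length of a bumped ticket grows by at most
\begin{equation}\label{eq:growth}
d(y,x)\leq d(y,A_t)+d(A_t,x)\leq 2\ell_t.
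\end{equation}

Next, we give each ticket a weight that stays fixed throughout the run. The process above does not involve the weights, so we may choose them knowing who bumps which ticket.

\begin{definition}
Given a weight $w_p\geq0$ for each ticket $p$, let $W_t$ be the total weight of the tickets of agent $t$. Let $b_t$ be the weight of the ticket she bumps, or $0$ if she bumps none. The weights are \emph{valid} if $W_t\geq 1+2b_t$ for every agent $t$.
\end{definition}

\begin{lemma}\label{lem:potential}
If the weights are valid, then $SC_{SD}(I_g)\leq (\max_t W_t)\cdot SC_{OPT}(I)$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the sum, over the live tickets, of weight times length. Initially $\Phi=\sum_t W_t\, d(A_t,F_{O_t})$, and at the end $\Phi=0$. At step $t$, the expiring tickets remove at least $W_t\ell_t$ from $\Phi$, and by~\eqref{eq:growth} a bump adds at most $2b_t\ell_t$. Hence $\Phi$ falls by at least $(W_t-2b_t)\ell_t\geq\ell_t$, which by~\eqref{eq:cost} is at least the cost of agent $t$. Summing over the steps gives $SC_{SD}(I_g)\leq\sum_t W_t\, d(A_t,F_{O_t})$.
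\end{proof}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:potential} and the next three lemmas.

\begin{lemma}\label{lem:g1}
For $g=1$, there are valid weights with $W_t\leq 2^n-1$ for all $t$.
\end{lemma}

\begin{proof}
Give the ticket of agent $t$ weight $2^{n-t+1}-1$. She can only bump the ticket of a later agent, so $b_t\leq 2^{n-t}-1$ and $1+2b_t\leq W_t$.
\end{proof}

\begin{lemma}\label{lem:g3}
For $g\geq3$, there are valid weights with $W_t=\frac{g}{g-2}$ for all $t$.
\end{lemma}

\begin{proof}
Give every ticket weight $\frac1{g-2}$. Then $W_t=\frac{g}{g-2}=1+\frac{2}{g-2}\geq1+2b_t$.
\end{proof}

\begin{lemma}\label{lem:g2}
For $g=2$, there are valid weights with $W_t\leq\log(n+1)$ for all $t$.
\end{lemma}

\begin{proof}
If agent $t$ bumps a ticket, call its holder the \emph{parent} of $t$. Parents come later than their children, so this defines a forest on the agents. Let $n_t\leq n$ be the number of agents in the subtree rooted at $t$, including $t$. For each ticket $p$, set
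\[
k_p=1+\sum_{i\text{ bumps }p}n_i
\qquad\text{and}\qquad
w_p=\frac12\log\frac{n+1}{k_p}.
\]
Let $q$ and $r$ be the tickets of agent $t$. Each child of $t$ bumps exactly one of them, so $k_q+k_r=n_t+1\leq n+1$. Thus every weight lies between $0$ and $\frac12\log(n+1)$, and $W_t\leq\log(n+1)$. Since $2\sqrt{k_qk_r}\leq k_q+k_r$,
\[
W_t=\log\frac{n+1}{\sqrt{k_qk_r}}\;\geq\;1+\log\frac{n+1}{n_t+1}.
\]
The last logarithm is nonnegative. If $t$ bumps a ticket $p$, it is at least $2w_p$, because $k_p\geq n_t+1$. In either case $W_t\geq1+2b_t$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{The dependence on the number of agents when $g\geq3$}

Replacing the logarithm in Lemma~\ref{lem:g2} by a power sharpens the third statement of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:sharp}
Let $g\geq3$, $\alpha=1-\log_g2$ and $K=1+(g-1)n$. Then $ratio_g(SD)\leq\frac{g}{g-2}\left(1-K^{-\alpha}\right)$.
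\end{theorem}

\begin{proof}
Define the forest and the sizes $n_t$ as in Lemma~\ref{lem:g2}. Let $f(z)=(z/K)^\alpha$, which is increasing and concave, and set
\[
k_p=1+(g-1)\sum_{i\text{ bumps }p}n_i
\qquad\text{and}\qquad
w_p=\frac{1-f(k_p)}{g-2}.
\]
The values $k_q$ of the $g$ tickets of agent $t$ sum to $\sigma_t=1+(g-1)n_t\leq K$. So every $k_p$ lies in $[1,K]$, the weights are nonnegative, and $W_t\leq\frac g{g-2}(1-K^{-\alpha})$. By concavity, the values $f(k_q)$ of her tickets sum to at most $gf(\sigma_t/g)=2f(\sigma_t)$. Therefore
\[
W_t\geq\frac{g-2f(\sigma_t)}{g-2}=1+2\cdot\frac{1-f(\sigma_t)}{g-2}\geq1+2b_t,
\]
where the last step uses $\sigma_t\leq K$ if $t$ bumps nothing, and $\sigma_t\leq k_p$ if she bumps $p$. Lemma~\ref{lem:potential} gives the claim.
\end{proof}

\section{Lower bounds for Serial Dictatorship}

For completeness, we recall why the bounds are tight. The instances are those of~\cite[Theorem~3]{CFFHT}, which generalize earlier examples on the line~\cite{KP93,KP00}.

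\begin{theorem}[Caragiannis et al.~\cite{CFFHT}]\label{thm:lower}
Let $g,h\geq1$ be integers and $n=1+g+\cdots+g^{h-1}$. Then $ratio_g(SD)\geq\sum_{i=0}^{h-1}(2/g)^i$.
\end{theorem}

\begin{proof}
Fix $\epsilon>0$ and work on the real line. For $0\leq i<h$, level $i$ consists of $g^{h-1-i}$ agents at $2^i$ and a facility of capacity $g^{h-1-i}$. This facility is at $2^i$ if $i\geq1$, and at $-\epsilon$ if $i=0$. Level $h$ is a single facility of capacity $1$ at $2^h$. Assigning every agent within her level costs $(1+\epsilon)g^{h-1}$, and the optimal cost is positive.

Let the agents choose in increasing order of level. We claim that when level $i$ begins, the facilities of levels $1,\ldots,i$ are full and all others are empty. This is clear for $i=0$. Given the claim for $i$, the nearest free seats for level $i$ are at $2^{i+1}$, at distance $2^i$. If $i<h-1$, there are exactly $g^{h-1-i}$ of them, so level $i$ fills them and the claim holds for $i+1$. If $i=h-1$, the single agent takes one of them. Hence SD pays $\sum_{i=0}^{h-1}g^{h-1-i}2^i$. Divide by $(1+\epsilon)g^{h-1}$ and let $\epsilon\to0$.
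\end{proof}

The sum equals $2^n-1$ for $g=1$ and $\log(n+1)$ for $g=2$. For $g\geq3$ it equals $\frac g{g-2}(1-(2/g)^h)$, which tends to $\frac{g}{g-2}$ as $h$ grows. It also equals the bound of Theorem~\ref{thm:sharp}, since $K=g^h$ and $g^{-\alpha}=2/g$. So for every $g$, the ratio is determined exactly at these values of $n$.

\section{Discussion}

The three regimes of Theorem~\ref{thm:main} come from a single comparison: each agent releases $g$ tickets, and lengthens at most one other ticket by at most twice the length of her shortest. The total length can double at each step when $g=1$, it never increases when $g=2$, and it falls in proportion to the cost paid when $g\geq3$.

The argument uses only the triangle inequality and the fact that an agent does no worse than her shortest ticket. It would be interesting to see whether the same exchange gives short analyses of other sequential rules, such as the modified greedy algorithm of~\cite{KP00}, which has a constant ratio already with doubled capacities.

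\begin{thebibliography}{9}

\bibitem{ACR}
N.~Anari, M.~Charikar, and P.~Ramakrishnan.
\newblock Distortion in metric matching with ordinal preferences.
\newblock arXiv:2305.12119, 2023.

\bibitem{AAP}
S.~Arndt, J.~Ascher, and K.~Pruhs.
\newblock Resource augmentation analysis of the greedy algorithm for the online transportation problem.
\newblock arXiv:2307.08832, 2023.

\bibitem{CFFHT}
I.~Caragiannis, A.~Filos-Ratsikas, S.~K.~S. Frederiksen, K.~A. Hansen, and Z.~Tan.
\newblock Truthful facility assignment with resource augmentation: An exact analysis of serial dictatorship.
\newblock arXiv:1602.08023, 2016. Also in WINE 2016 and in {\em Mathematical Programming}, 203:901--930, 2024.

\bibitem{CHHHR}
M.~Charikar, A.~Haqi, J.~Hastings, Y.~Huang, and P.~Ramakrishnan.
\newblock Sublinear metric distortion for matching.
\newblock arXiv:2611.05777, 2026.

\bibitem{KP93}
B.~Kalyanasundaram and K.~Pruhs.
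\newblock Online weighted matching.
\newblock {\em Journal of Algorithms}, 14(3):478--488, 1993.

\bibitem{KP00}
B.~Kalyanasundaram and K.~Pruhs.
\newblock The online transportation problem.
\newblock {\em SIAM Journal on Discrete Mathematics}, 13(3):370--383, 2000.

\bibitem{ST85}
D.~D. Sleator and R.~E. Tarjan.
\newblock Self-adjusting binary search trees.
\newblock {\em Journal of the ACM}, 32(3):652--686, 1985.

\end{thebibliography}

\end{document}
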